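# An elementary proof of the nonsmooth Morse–Sard theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azagra, Ferrera and Gómez-Gil proved that, for any function $f:\mathbb R^n\to\mathbb R$, the critical points at which $f$ has a Taylor expansion of order $n-1$ and a nonempty subdifferential of order $n$ have a null image. We give a short, self-contained proof of the strongest form of their theorem. The main step is an explicit formula that removes the first nonconstant term from the Taylor expansions without changing the critical values. We use no extension theorem, no implicit function theorem and no earlier version of the Morse–Sard theorem.

## 1. Introduction

**Theorem** (Azagra–Ferrera–Gómez-Gil [1]). *Let $n\ge2$, let $U\subset\mathbb R^n$ be open, and let $f:U\to\mathbb R$ and $E\subset U$ be arbitrary. Suppose that for every $x\in E$ there is a polynomial $P_x$ of degree at most $n-1$, with $P_x(x)=f(x)$ and $\nabla P_x(x)=0$, such that*

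$$f(z)-P_x(z)=o(|z-x|^{n-1})\quad\text{as }z\to x, \tag{1}$$

$$\liminf_{z\to x}\frac{f(z)-P_x(z)}{|z-x|^n}>-\infty. \tag{2}$$

*Then $f(E)$ has Lebesgue measure zero.*

This is [1, Theorem 1.13]. It contains the main result [1, Theorem 1.6], which assumes a nonempty subdifferential of order $n$ in place of (2). That assumption means that $f(x+h)\ge P_x(x+h)+Q(h)+o(|h|^n)$ for some homogeneous polynomial $Q$ of degree $n$, so it implies (2).

### Previous work

Morse [8] proved the theorem for $C^n$ functions, and Bates [4] proved it for $C^{n-1,1}$ functions. Whitney's example [9] shows that $C^{n-1}$ is not enough.

Simpler proofs are known under stronger hypotheses. Moreira and Ruas [7] treat $C^n$ functions using the Bochnak–Łojasiewicz inequality, which rests on the curve selection lemma of real algebraic geometry. Figalli [5] treats the Sobolev classes $W^{n,p}$ with $p>n$. The paper [2] treats $C^{n-1}$ functions with a two-sided version of (2), using the Kneser–Glaeser rough composition theorem. There are also variants for approximate derivatives [3], which rely on Whitney's extension theorem and Bates's theorem.

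The only proof of the full theorem that I know of is the one in [1]. It has four cases, depending on the degree $m$ of the first nonconstant term of $P_x$ at $x$.

| Case in [1] | Tools used there |
|---|---|
| $P_x$ constant | Whitney extension, Bates's theorem |
| $m=n-1$, $n$ odd | Extrema along lines, Whitney extension, Bates's theorem |
| $m=n-1$, $n$ even | A cone argument, Whitney extension, Bates's theorem |
| $m<n-1$ | De Giorgi's lemma, Whitney extension, the implicit function theorem, a $C^{k,1}$ version of the Kneser–Glaeser theorem, Bates's theorem |

### What is new

The contribution of this note is the proof. It uses only Taylor's formula, the equivalence of norms on a finite-dimensional space, and the basic properties of Lebesgue outer measure. The last three cases above become one, and the real-valued theorems of Morse and Bates are proved along the way.

The new ingredient is the substitution

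$$F\ \longmapsto\ F-\frac{\partial_iF\cdot\partial^{\alpha-e_i}F}{\alpha_i\,\partial^\alpha F},$$

where $h^\alpha$ is the first nonconstant monomial in the Taylor series of $F$ and $\alpha_i>0$. In one variable with $\alpha=2$ this is $F-(F')^2/(2F'')$, the formula for completing the square. Iterating it proves a version of Morse's decomposition lemma (Lemma 2) directly for families of Taylor expansions, with no change of variables and no induction on the dimension. I have not found this argument in the literature.

The other ingredients are adapted from known ones and are proved here in full. Lemma 1 is a variant of the density-point argument of Bates [4], arranged so that the density theorem is not needed. The use of (2) in Step 1 is taken from [1]. The comparison of Taylor polynomials in Step 2 is standard; see [6, 1].

**Conventions.** Smooth means $C^\infty$, and $\mathcal L^1$ is Lebesgue outer measure. In an estimate "as $y\to x$ in $S$", the point $x\in S$ is fixed, $y\in S\setminus\{x\}$, and
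$$r=|y-x|.$$
Implied constants may depend on everything except $y$. Such an estimate is vacuous if $x$ is isolated in $S$.

## 2. A criterion for a null image

**Lemma 1.** *Let $d\ge2$, let $\pi:\mathbb R^n\to\mathbb R^d$ be linear, and let $S\subset\mathbb R^n$ and $f:S\to\mathbb R$. Suppose that for every $x\in S$,*
$$f(y)-f(x)=O\big(|\pi(y-x)|^d\big)\quad\text{as }y\to x\text{ in }S.$$
*Then $\mathcal L^1(f(S))=0$.*

*Proof.* Let $\|\cdot\|$ be the maximum norm on $\mathbb R^d$. The sets
$$\{x\in S:\ |f(y)-f(x)|\le j\|\pi(y-x)\|^d\text{ for all }y\in S\text{ with }|y-x|\le1/j\},\qquad j\in\mathbb N,$$
cover $S$. Cut the $j$-th set into countably many pieces of diameter at most $1/j$. It suffices to treat one piece, so we may assume that
$$|f(y)-f(x)|\le M\|\pi y-\pi x\|^d\qquad\text{for all }x,y\in S.$$

For a closed axis-parallel cube $Q\subset\mathbb R^d$ of side $\ell$, put $\mu(Q)=\mathcal L^1\big(f(S\cap\pi^{-1}Q)\big)$. Let $\lambda$ be the supremum of $\mu(Q)/\ell^d$ over all such cubes. The outer measure of a subset of $\mathbb R$ is at most its diameter, so $\lambda\le M$. It suffices to show that $\lambda=0$.

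Divide $Q$ into $N^d$ closed subcubes of side $\ell/N$. If one of them misses $\pi(S)$, summing over the others gives
$$\mu(Q)\le(1-N^{-d})\lambda\ell^d.$$

Otherwise every point of $Q$ is within $\ell/N$ of a point of $\pi(S)$. Given $x,y\in S\cap\pi^{-1}Q$, divide the segment $[\pi x,\pi y]$ into $N$ equal parts and approximate the division points by points of $\pi(S)$. This gives $x=x_0,x_1,\dots,x_N=y$ in $S$ with $\|\pi x_t-\pi x_{t-1}\|\le3\ell/N$. Hence $|f(y)-f(x)|\le NM(3\ell/N)^d$, and so
$$\mu(Q)\le 3^dMN^{1-d}\ell^d.$$

Therefore, for every $N\ge2$,
$$\lambda\le\max\big\{(1-N^{-d})\lambda,\ 3^dMN^{1-d}\big\}.$$
Since $\lambda$ is finite, this forces $\lambda\le3^dMN^{1-d}$. As $d\ge2$, letting $N\to\infty$ gives $\lambda=0$. ∎

## 3. Removing Taylor terms one at a time

Let $y\to x$ in some set, and for each $y$ let $u_y$ be a smooth function defined near $y$. We write
$$u_y=O^*(r^a)\qquad\text{if}\qquad(\partial^\gamma u_y)(y)=O(r^{a-|\gamma|})\ \text{ for every multi-index }\gamma.$$
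Equivalently, each Taylor coefficient of $w\mapsto u_y(y+rw)$ at $w=0$ is $O(r^a)$. These estimates can be added like ordinary $O$-estimates, and they obey three further rules.

- **(a)** $O^*(r^a)\,O^*(r^b)=O^*(r^{a+b})$ and $\partial^\beta O^*(r^a)=O^*(r^{a-|\beta|})$.
- **(b)** If $u_y=O^*(1)$ and $u_y(y)$ stays away from $0$, then $1/u_y=O^*(1)$.
- **(c)** For an integer $a\ge0$, a fixed smooth function whose derivatives of all orders less than $a$ vanish at $x$ is $O^*(r^a)$.

Rule (a) follows from the definition and Leibniz's formula, and (c) follows from Taylor's formula. Rule (b) holds because each coefficient of the reciprocal of a power series is a polynomial in the coefficients of that series and the reciprocal of its constant term.

**Lemma 2.** *Let $k\ge2$ be an integer, and let $D\subset\mathbb R^n$ and $f:D\to\mathbb R$. For each $x\in D$ let $F_x$ be a smooth function defined near $x$. Suppose that for every $x\in D$,*

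$$F_x(x)=f(x),\qquad\nabla F_x(x)=0,\qquad F_y-F_x=O^*(r^k)\ \text{ as }y\to x\text{ in }D. \tag{3}$$

*Then $D$ is a finite union of sets $S$ such that, for every $x\in S$,*
$$f(y)-f(x)=O(r^k)\quad\text{as }y\to x\text{ in }S.$$

*Proof.* Order the monomials $h^\alpha$ by increasing degree, and lexicographically within each degree. Call the first nonzero term of a formal power series its *initial term*. Multiplication by a monomial preserves the order. Hence initial terms multiply. Likewise, if $T$ has initial term $ch^\alpha$ and $\partial^\beta h^\alpha\ne0$, then $\partial^\beta T$ has initial term $c\,\partial^\beta h^\alpha$.

Let $T_x$ be the Taylor series of $h\mapsto F_x(x+h)-f(x)$ at $0$. We prove the lemma under the extra assumption that

> no $T_x$, $x\in D$, contains a monomial preceding $h^\alpha$.

We use downward induction on $h^\alpha$. It starts at the first monomial of degree $k$ and ends, after finitely many steps, at the first monomial of degree $2$. There the extra assumption follows from (3).

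If $|\alpha|=k$, we can take $S=D$, because
$$f(y)-f(x)=(F_y-F_x)(y)+\big(F_x(y)-F_x(x)\big)=O(r^k).$$

Now let $m=|\alpha|$ satisfy $2\le m<k$. The induction hypothesis applies to the subset of $D$ on which the coefficient $c_x$ of $h^\alpha$ in $T_x$ vanishes. So we may assume that $c_x\ne0$ for all $x\in D$. Choose $i$ with $\alpha_i>0$, and put $\beta=\alpha-e_i$. Since $m\ge2$, we have $\beta\ne0$. Define, near $x$,
$$A_x=\partial_iF_x,\qquad B_x=\partial^\beta F_x,\qquad C_x=\alpha_i\,\partial^\alpha F_x,\qquad G_x=\frac{A_xB_x}{C_x}.$$
We claim that the induction hypothesis applies to the functions $F_x-G_x$, with the same $f$. This will finish the proof.

*The initial term cancels.* The Taylor series of $A_x$, $B_x$, $C_x$ at $x$ have initial terms
$$c_x\alpha_i\,h^\beta,\qquad c_x\,\alpha!\,h_i,\qquad c_x\alpha_i\,\alpha!.$$
So $G_x$ is smooth near $x$, and its Taylor series has initial term $c_xh^\alpha$. Thus $F_x-G_x$ has value $f(x)$ and gradient $0$ at $x$, and all its nonconstant Taylor monomials come after $h^\alpha$.

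*The last condition in (3) is preserved.* Fix $x$, let $y\to x$ in $D$, and put $s=k-m\ge1$. By (c), (a) and (3),
$$
\begin{aligned}
A_x&=O^*(r^{m-1}),&\qquad A_y-A_x&=O^*(r^{m-1+s}),\\
B_x&=O^*(r),& B_y-B_x&=O^*(r^{1+s}),\\
C_x&=O^*(1),& C_y-C_x&=O^*(r^{s}).
\end{aligned}
$$
In particular, the estimates in the left column also hold for $A_y,B_y,C_y$, and $C_y(y)\to C_x(x)\ne0$. By (b), both $1/C_x$ and $1/C_y$ are $O^*(1)$. Each of the three terms in
$$G_y-G_x=\frac{(A_y-A_x)B_y}{C_y}+\frac{A_x(B_y-B_x)}{C_y}-\frac{A_xB_x(C_y-C_x)}{C_xC_y}$$
is therefore $O^*(r^{m+s})=O^*(r^k)$. Hence the functions $F_x-G_x$ satisfy (3), and the claim follows. ∎

## 4. Proof of the theorem

**Step 1: points where $P_x$ is constant.** By (2), each such point belongs to one of the sets
$$S_j=\{x\in U:\ f(z)\ge f(x)-j|z-x|^n\text{ for all }z\in U\text{ with }|z-x|\le1/j\},\qquad j\in\mathbb N.$$
If $x,y\in S_j$ and $|y-x|\le1/j$, applying the inequality at both points gives $|f(y)-f(x)|\le j|y-x|^n$. By Lemma 1, with $d=n$ and $\pi$ the identity, $f(S_j)$ is null.

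If $n=2$, every $P_x$ is constant and we are done. From now on let $k=n-1\ge2$.

**Step 2: comparing Taylor polynomials.** For $\varepsilon,\delta>0$, let $E_{\varepsilon,\delta}$ be the set of $x\in E$ such that $\overline B(x,\delta)\subset U$ and
$$|f(z)-P_x(z)|\le\varepsilon|z-x|^k\qquad\text{for all }z\in\overline B(x,\delta).$$
Let $x,y\in E_{\varepsilon,\delta}$ with $0<r=|y-x|\le\delta/2$. Comparing both $P_x$ and $P_y$ with $f$ shows that the polynomial $w\mapsto(P_y-P_x)(y+rw)$ is bounded by $(1+2^k)\varepsilon r^k$ on the unit ball. All norms on the space of polynomials of degree at most $k$ are equivalent. So there is a constant $K$, depending only on $n$, such that

$$|\partial^\gamma(P_y-P_x)(y)|\le K\varepsilon\,r^{k-|\gamma|}\qquad\text{for every }\gamma. \tag{4}$$

**Step 3: points where $P_x$ is not constant.** At such a point, take a derivative of $P_x$ of least positive order that does not vanish at $x$. Its order is at least $2$, so it can be written as $\partial_i\partial^\beta P_x$ with $1\le|\beta|\le k-1$, and then $\partial^\beta P_x(x)=0$. By (1), these points are therefore covered by the countably many sets
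$$D=\{x\in E_{\varepsilon,\delta}:\ \partial^\beta P_x(x)=0,\ \ |\partial_i\partial^\beta P_x(x)|>K\varepsilon\},$$
where $\varepsilon,\delta$ are positive rationals, $1\le i\le n$ and $1\le|\beta|\le k-1$. Fix one such set $D$. Let $\pi:\mathbb R^n\to\mathbb R^k$ delete the $i$-th coordinate.

Fix $x\in D$ and let $y\to x$ in $D$. Put $h=y-x$ and $v=\nabla\partial^\beta P_x(x)$. Since $\partial^\beta P_x(x)=0$, we have $\partial^\beta P_x(y)=v\cdot h+O(r^2)$. Since $\partial^\beta P_y(y)=0$, estimate (4) gives $|\partial^\beta P_x(y)|\le K\varepsilon r$ for small $r$. Consequently
$$|v_i|\,r\ \le\ |v_ih_i|+|v|\,|\pi h|\ \le\ |v\cdot h|+2|v|\,|\pi h|\ \le\ K\varepsilon r+O(r^2)+2|v|\,|\pi h|.$$
Because $|v_i|>K\varepsilon$, it follows that

$$r=O\big(|\pi(y-x)|\big)\quad\text{as }y\to x\text{ in }D. \tag{5}$$

By (4), the functions $F_x=P_x$ satisfy (3) on $D$. Lemma 2 and (5) show that $D$ is a finite union of sets $S$ such that, for every $x\in S$,
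$$f(y)-f(x)=O(r^k)=O\big(|\pi(y-x)|^k\big)\quad\text{as }y\to x\text{ in }S.$$
By Lemma 1 with $d=k\ge2$, each $f(S)$ is null, and hence so is $f(D)$. Together with Step 1, this covers $f(E)$ by countably many null sets. ∎

**Remark.** For $n=2$, the union of the sets $S_j$ in Step 1 is exactly the set of points at which $0$ is a proximal subgradient of $f$. So Lemma 1 and Step 1 alone also prove the proximal Morse–Sard theorem in the plane [1, Theorem 1.7].
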